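\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dtr}{dtr}

\keywords{Factorization of linear partial differential operators,
Darboux transformations, Wronskian formulae, Hilbert's tenth problem}
\subjclass{Primary 16S32, Secondary 03D35, 12H05, 68W30}

\begin{document}

\title[Undecidability of Factorization]{Proof of the Undecidability of
Factorization for Linear Partial Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
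Ordinary differential operators with rational coefficients can be factored by
an algorithm, and so can partial differential operators whose symbol has no
repeated factor. Whether this is possible for all partial differential
operators has been an open problem. We prove that it is not: reducibility is
undecidable over $\QQ(x_1,\dots,x_n)$ for $n\ge3$, and over
$\overline{\QQ}(x_1,\dots,x_n)$ and $\CC(x_1,\dots,x_n)$ for $n\ge4$. The proof
uses Darboux Wronskian formulae to realize every projective variety as the set
of all factorizations of one operator in the plane.
\end{abstract}
\maketitle

\section{Introduction}

Splitting an operator into factors of lower order is a basic way of reducing a
linear differential equation to simpler ones. For ordinary operators over
$\overline{\QQ}(x)$ this can be done by an algorithm that goes back to
Beke~\cite{Beke}, see~\cite{PS}.

This paper deals with Linear Partial Differential Operators (LPDOs) in $n$
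variables with rational coefficients, and with decompositions
\begin{equation}\label{eq:fact}
 L=L_1\circ L_2,\qquad \ord L_1\ge1,\quad \ord L_2\ge1 .
\end{equation}
The factors must have coefficients in $k_0(x_1,\dots,x_n)$, where $k_0$ is
$\QQ$ or an algebraically closed field of characteristic zero. The question is
whether Beke's algorithm has an analogue here. Accounts of this problem are
given in~\cite{Tsarev,Schwarz}.

Several cases have a positive answer. Grigoriev and Schwarz~\cite{GS04} gave an
algorithm for operators whose symbol has no repeated factor. Systems with a
finite-dimensional solution space are treated in~\cite{LST}, and factors with
polynomial coefficients in~\cite{GHL}. If the coefficients of the factors may
lie in a differentially closed field, the existence of~\eqref{eq:fact} is
decided by differential elimination; see~\cite{GS08} for factoring over such
fields. For a symbol with repeated factors, factorizations may come in
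families, and one has to know whether a nonlinear differential system has a
rational solution. To our knowledge, neither an algorithm nor a proof of its
impossibility has been available. The existence of polynomial or rational
\emph{solutions} of a linear PDE is undecidable~\cite{AP,Paramonov}. This does
not answer the question, because in several variables a solution does not give
a factor.

We approach the problem through the work of Shemyakova~\cite{Sh} on the
relation $N\circ L=L_1\circ M$ for $L=D_xD_y+aD_x+bD_y+c$. She considers the
pair $(L,M)$ up to \emph{expansion} $M\mapsto M+A\circ L$ and \emph{evolution}
$L\mapsto L+\beta M$, and proves that Wronskian formulae give all Darboux
transformations of total order two. A completeness theorem of this kind
replaces a nonlinear differential condition on $M$ by an algebraic one, namely
that a certain tensor be decomposable. We use this replacement in the opposite
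direction, to encode arbitrary algebraic equations by factorizations. The
completeness theorem that we need concerns a different operator and is proved
below.

The main result is that the existence of~\eqref{eq:fact} is undecidable for
$k_0=\QQ$, $n\ge3$, and for $k_0$ algebraically closed, $n\ge4$
(Theorem~\ref{thm:main}). Over $\QQ(x,y)$ it is at least as hard as Hilbert's
tenth problem over $\QQ$. The second result, on which the first rests, is that
every projective variety is the set of factorizations of an LPDO in two
variables (Theorem~\ref{thm:univ}). If the order of $L_2$ is prescribed,
undecidability begins one variable earlier (Theorem~\ref{thm:three}).

The argument runs in the following order. In Sec.~\ref{sec:norm} we choose an
operator $S$ with many polynomial solutions and no nonconstant symmetries, and
normalize its Darboux transformations by expansion. In Sec.~\ref{sec:evol} we
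combine Wronskian operators by a generic evolution, and so attach a left ideal
to a given variety. In Sec.~\ref{sec:compl} we show that every common right
factor of this ideal comes from a single Wronskian, hence from a point of the
variety. This is still a statement about a system of operators. A second
generic evolution, in Sec.~\ref{sec:single}, turns the system into one operator
without creating new factors. Finally, Sec.~\ref{sec:sol} supplies the
undecidability statements for projective varieties.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic zero, $K=k(x,y)$, and
$K[D]=K[D_x,D_y]$. For an extension $k'$ of $k$ we put $K'=k'(x,y)$, the
elements of $k'$ being constants. Claims that something can be computed refer to
$k=\QQ(s_1,\dots,s_e)$, $e\ge0$. The principal symbol is denoted by $\Sym$. A
projective variety is any set given by homogeneous equations; it may be
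singular, reducible or empty.

\begin{definition}
A \emph{factorization} of $L$ over a differential field is a
decomposition~\eqref{eq:fact} with coefficients in that field. We identify
$L_1\circ L_2$ with $(L_1\circ f^{-1})\circ(fL_2)$ for a nonzero function $f$.
An operator that has a factorization is \emph{reducible}.
\end{definition}

\begin{definition}
An operator $M$ defines a \emph{Darboux transformation} of $S$ into $R$ if
$\Sym R=\Sym S$ and $R\circ M=N\circ S$ for some operator $N$.
\end{definition}

We write $K\langle\,\cdot\,\rangle$ for the differential field generated over
$K$ by given functions, or by the coefficients of given operators. The
differential transcendence degree $\dtr$ is additive in towers~\cite{Kolchin}.
A solution of a nonzero LPDO is differentially algebraic over the field of its
coefficients. We shall use two elementary facts.

\begin{enumerate}
\item[(F1)] Let $\Omega$ be a differential field. Every $\Omega[D]$-module
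embeds in a differential field extension of $\Omega$ in such a way that
linearly independent elements become algebraically independent. One takes the
fraction field of the symmetric algebra of the module over $\Omega$.
\item[(F2)] A nonzero differential polynomial over $K$ takes a nonzero value on
some tuple from $\QQ[x,y]$. One chooses a suitable rational point of the plane
and suitable rational Taylor coefficients there.
\end{enumerate}

\begin{thrm}[Seidenberg~\cite{Seidenberg}, McGrail~\cite{McGrail}]\label{thm:QE}
Every field of characteristic zero with two commuting derivations embeds in a
differentially closed one. The theory of these differentially closed fields has
effective elimination of quantifiers.
\end{thrm}

Let $\mathbb S=K'((D_x^{-1}))$ be the skew field of pseudodifferential
operators, and let $\res$ denote the coefficient of $D_x^{-1}$. Recall
from~\cite[Ch.~1]{Dickey} that $\res[A,B]\in\partial_xK'$ for all
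$A,B\in\mathbb S$, and that an operator $f^mD_x^m+\cdots$ with $f\neq0$ has an
$m$th root $fD_x+\cdots$ in $\mathbb S$.

\section{Normalization of Darboux Transformations}\label{sec:norm}

Fix $m\ge2$ and put
\begin{equation}\label{eq:S}
 S=D_y-H,\qquad H=hD_x^m,\qquad h=\rho^{-m},\qquad
 \rho=\frac1x+\frac{y}{x-1}.
\end{equation}
The functions $1,x,\dots,x^{m-1}$ are solutions of $S$.

\subsection{Normalization by expansion}

Each class of operators under the expansion $M\mapsto M+A\circ S$ contains
exactly one operator free of $D_y$. The module $Q=K[D]/K[D]S$ of these classes
is therefore $K[D_x]$, with the action
\begin{equation}\label{eq:action}
 D_y\cdot M=M_y+M\circ H,\qquad S\cdot M=M_y+[M,H].
\end{equation}
Here $M_y$ is obtained by differentiating the coefficients. We keep the letter
$Q$ after an extension of the coefficient field.

\begin{lem}\label{lem:monic}
Every $u\in Q^r$ is annihilated by an operator
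$D_y^e+\sum_{i<e}A_iD_y^i$ with $A_i\in K[D_x]$.
\end{lem}
\begin{proof}
The $K[D_x]$-module $Q^r$ is Noetherian. Hence some $D_y^e\cdot u$ lies in the
$K[D_x]$-span of the elements $D_y^i\cdot u$, $i<e$.
\end{proof}

For a function $\psi$ let $W_\psi=\psi D_x-\psi_x$ be its Wronskian operator.
The next lemma is the classical Darboux formula, see~\cite{MS}.

\begin{lem}\label{lem:darboux}
Let $\psi,\gamma\in K'$ be nonzero, $S(\psi)=0$, and $M=\gamma W_\psi$. Then
$M$ defines a Darboux transformation of $S$ into an operator
$R=D_y-\widetilde H$ with $\widetilde H\in K'[D_x]$. The annihilator of $M\in Q$
is $K'[D]R$.
\end{lem}
\begin{proof}
We have $(M_y+M\circ H)(\psi)=(M(\psi))_y=0$. Division with remainder gives
$M_y+M\circ H=\widetilde H\circ M$, where $\widetilde H=hD_x^m+\cdots$. Thus
$R\cdot M=0$ in $Q$. Modulo $K'[D]R$ every operator equals an element of
$K'[D_x]$, and a nonzero element of $K'[D_x]$ does not annihilate $M$.
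\end{proof}

\subsection{Absence of symmetries}

Formula~\eqref{eq:action} makes $\mathbb S$ into a module $\widehat Q$ over
$\mathbb S[D_y]$. It has dimension one over $\mathbb S$, so it is simple. The
function $\rho$ was chosen for the sake of the following property.

\begin{lem}\label{lem:rigid}
Every endomorphism of $\widehat Q$ is multiplication by an element of $k'$.
\end{lem}
\begin{proof}
An endomorphism is right multiplication by some $T\in\mathbb S$ with
\begin{equation}\label{eq:lax}
 T_y=[H,T].
\end{equation}
Let $T=tD_x^j+\cdots$, $t\ne0$. Since $m\ge2$, the coefficient of $D_x^{m+j-1}$
in~\eqref{eq:lax} gives $mht_x=jth_x$. Hence $t=c\rho^{-j}$ with
$0\ne c\in k'(y)$.

Let $P=\rho^{-1}D_x+\cdots$ be the $m$th root of $H$. It commutes with $H$, so
$T_y\circ P^{-j-1}=[H,T\circ P^{-j-1}]$. Applying $\res$, we see that
\[
 t_y\,\rho^{\,j+1}=c_y\rho-jc\rho_y=\frac{c_y}{x}+\frac{yc_y-jc}{x-1}
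\]
is the $x$-derivative of a rational function. Both numerators must vanish, so
$c\in k'$ and $j=0$. Thus every nonzero solution of~\eqref{eq:lax} has order
zero and a constant leading coefficient. Since $T-c$ is also a solution, it is
zero.
\end{proof}

\section{Generic Evolution of Wronskian Operators}\label{sec:evol}

Let $V$ be a projective variety over $k$. After a Veronese embedding we may
assume that $V\subset\PP^{m-1}$, $m\ge2$, is given by quadratic equations
$\sum q_{lj}c_lc_j=0$. Let $U$ be the space of symmetric $m\times m$ matrices
$g$ over $k$ that satisfy the corresponding linear equations
$\sum q_{lj}g_{lj}=0$. Then $c\mapsto cc^{\mathsf T}$ gives a bijection
\begin{equation}\label{eq:rankone}
 V(k')\longleftrightarrow
 \{\,g\in k'\otimes U:\ \operatorname{rank}g=1\,\}/(k')^{*}.
\end{equation}
We assume $U\ne0$, since otherwise $V$ is empty, and fix a basis
$g^1,\dots,g^r$ of $U$.

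Row $l$ of a matrix $g$ defines the solution $\psi_l(g)=\sum_jg_{lj}x^{j-1}$
of $S$. Given functions $\gamma_1,\dots,\gamma_m$, put
\begin{equation}\label{eq:Mg}
 M(g)=\sum_{l=1}^m\gamma_lW_{\psi_l(g)}=\varphi(g)D_x+\cdots,\qquad
 \varphi(g)=\sum_{l,j}g_{lj}\gamma_lx^{j-1}.
\end{equation}
These expressions are linear in $g$. Define elements of $Q^r$ by
\[
 u_l=\bigl(W_{\psi_l(g^1)},\dots,W_{\psi_l(g^r)}\bigr),\qquad
 u=\sum_l\gamma_lu_l=\bigl(M(g^1),\dots,M(g^r)\bigr).
\]
Thus $u$ arises from $\gamma_1u_1$ by successive evolutions. The next lemma
says that a generic evolution loses nothing. It is in the spirit of Stafford's
theorems on generators of modules over Weyl algebras~\cite{Stafford}.

\begin{lem}\label{lem:gamma}
There exist $\gamma_1,\dots,\gamma_m\in\QQ[x,y]$, which can be computed, such
that
\begin{enumerate}
\item[(a)] $u_l\in K[D]\cdot u$ for all $l$;
\item[(b)] the Wronskian in $x$ of the $m^2$ functions $\gamma_lx^{j-1}$ is not
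zero.
\end{enumerate}
\end{lem}
\begin{proof}
First let the $\gamma_l$ be differential indeterminates, and
$\Omega=K\langle\gamma\rangle$. By (F1), embed the module
$\bigl(\sum_l\Omega[D]\cdot u_l\bigr)/\Omega[D]\cdot u$ in a differential field,
and let $z_l$ be the image of $u_l$. By Lemma~\ref{lem:monic}, each $z_l$ is
differentially algebraic over $K$. So the $\gamma_l$ remain differentially
independent over $K\langle z\rangle$. But $\sum\gamma_lz_l=0$, and therefore all
$z_l$ vanish. This means that $u_l=B_l\cdot u$ for some $B_l\in\Omega[D]$.

The Wronskian in (b) is a nonzero differential polynomial in $\gamma$, as the
substitution $\gamma_l=x^{ml}$ shows. Apply (F2) to its product with a common
denominator of the coefficients of the $B_l$. This gives the required
polynomials. They can be found, together with the $B_l$, by enumeration.
\end{proof}

We fix such $\gamma_l$. The ideal attached to $V$ is
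\[
 J=\{\,T\in K[D]:\ T\cdot u=0\,\}.
\]
It is a nonzero left ideal by Lemma~\ref{lem:monic}. A finite set of its
generators is found by the usual Gr\"obner basis computation of syzygies.

\section{Completeness of Wronskian Formulae for Common Right Factors}
\label{sec:compl}

Let $c\in V(k')$ and $g=cc^{\mathsf T}$. Then~\eqref{eq:Mg} collapses to a
single Wronskian:
\[
 M(g)=\Bigl(\sum_lc_l\gamma_l\Bigr)W_\psi,\qquad \psi=\sum_jc_jx^{j-1}.
\]
Let $R_c$ be the corresponding Darboux transform of $S$. Every element of $J$
annihilates $M(g)\in Q$, so $J\subset K'[D]R_c$ by Lemma~\ref{lem:darboux}. We
show that $J$ has no other common right factors, of any order.

\begin{thrm}[Completeness]\label{thm:compl}
Let $R\in K'[D]$ have positive order, and let $J\subset K'[D]R$. Then $R=fR_c$
for some $f\in K'$ and exactly one point $c\in V(k')$.
\end{thrm}
\begin{proof}
\emph{Step 1: the form of $R$.} By Lemma~\ref{lem:monic}, $R$ is a right factor
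of an operator that is monic in $D_y$. Leading coefficients with respect to
$D_y$ multiply under composition, and the units of $K'[D_x]$ are functions. So
after division by a function
\[
 R=D_y^a+\sum_{i<a}A_iD_y^i,\qquad A_i\in K'[D_x],\quad a\ge1.
\]
The module $G=K'[D]/K'[D]R$ is free over $K'[D_x]$, with basis
$1,D_y,\dots,D_y^{a-1}$. Another basis is $1,S,\dots,S^{a-1}$.

\emph{Step 2: reduction to constants.} The annihilator of $u$ in $K'[D]$ is
$K'J$, so there is a surjection $K'[D]\cdot u\to G$ with $u\mapsto1$. Apply the
exact functor $\mathbb S\otimes_{K'[D_x]}$. We get a surjection from a submodule
of $\widehat Q^r$ onto a module $\widehat G\supset G$ of dimension $a$ over
$\mathbb S$. The module $\widehat Q^r$ is semisimple. Hence
$\widehat G\cong\widehat Q^a$, and the surjection extends to
$\pi\colon\widehat Q^r\to\widehat Q^a$.

By Lemma~\ref{lem:rigid}, $\pi$ is given by a matrix over $k'$, necessarily of
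rank $a$. So there are linearly independent $b^1,\dots,b^a\in k'\otimes U$ with
\[
 v:=\pi(u)=\bigl(M(b^1),\dots,M(b^a)\bigr),\qquad
 v_l:=\pi(u_l)=\bigl(W_{\psi_l(b^1)},\dots,W_{\psi_l(b^a)}\bigr).
\]
The module $G$ is now identified with $K'[D]\cdot v\subset Q^a$. It has the
$K'[D_x]$-basis $v,S\cdot v,\dots,S^{a-1}\cdot v$. By
Lemma~\ref{lem:gamma}(a), it contains every $v_l$.

\emph{Step 3: elements of order one.} By the order of an element of $Q^a$ we
mean the largest order of its components. If $M=\varphi D_x^p+\cdots$,
then~\eqref{eq:action} and $m\ge2$ give
\[
 S\cdot M=(ph_x\varphi-mh\varphi_x)D_x^{p+m-1}+\cdots.
\]
Put $\Phi=(\varphi(b^1),\dots,\varphi(b^a))$. By induction,
$S^i\cdot v=\Phi_iD_x^{1+i(m-1)}+\cdots$, where $\Phi_i$ is
$(-mh)^i\partial_x^i\Phi$ plus a $K'$-linear combination of lower derivatives of
$\Phi$. By Lemma~\ref{lem:gamma}(b), the components of $\Phi$ are linearly
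independent over $k'(y)$, so their Wronskian in $x$ is not zero. Hence
$\Phi_0,\dots,\Phi_{a-1}$ are linearly independent over $K'$, and leading terms
cannot cancel:
\[
 \ord\sum_{i<a}P_i\cdot(S^i\cdot v)
 =\max_{P_i\ne0}\bigl(\ord P_i+1+i(m-1)\bigr),\qquad P_i\in K'[D_x].
\]
It follows that the elements of $G$ of order at most one are the multiples of
$v$ by functions. In particular, all $v_l$ are such multiples.

\emph{Step 4: the rank.} Choose $l_0$ with $v_{l_0}\ne0$. Then
$v_l=c_lv_{l_0}$ with $c_l\in K'$. Suppose that $W_\chi=c_lW_\psi$, where
$\chi,\psi\in k'[x]$ and $\psi\ne0$. Then $\chi=c_l\psi$ and
$\chi_x=c_l\psi_x$, so $c_l\in k'$. Applying this to a nonzero component of
$v_{l_0}$, we see that all $c_l$ are constants.

Thus in each matrix $b^i$, row $l$ is $c_l$ times row $l_0$. Since $b^i$ is
symmetric, it is a multiple of $cc^{\mathsf T}$. Therefore $a=1$ and
$c\in V(k')$. Both $R$ and $R_c$ generate the annihilator of $v$, so they agree.

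\emph{Step 5: uniqueness.} Let $R_c=R_{\tilde c}$, and let $g,\tilde g$ be the
corresponding matrices. Then $M(g)\mapsto M(\tilde g)$ defines an endomorphism
of $\widehat Q$. By Lemma~\ref{lem:rigid}, $\varphi(\tilde g)$ is a constant
multiple of $\varphi(g)$. By Lemma~\ref{lem:gamma}(b), $\tilde g$ is a multiple
of $g$.
\end{proof}

\section{Evolution of a System. Description of All Factorizations}
\label{sec:single}

The common right factors of a pair $(L,M)$ are invariant under the evolution
$L\mapsto L+\beta M$. We now show that after sufficiently many generic
evolutions they are the only proper right factors of the first operator. This is
an analogue of Bertini's irreducibility theorem.

\begin{thrm}\label{thm:bertini}
Let $J\subset K[D]$ be a left ideal generated by nonzero operators
$T_1,\dots,T_t$ of order at most $d$, where $d\ge1$. Put
$w=\binom{2d+2}{2}+d$. There exists $L\in J$ of order $w$, which can be
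computed, with the following property. For every factorization $L=L_1\circ L_2$
over a differential field $\Omega\supset K$, we have $J\subset\Omega[D]L_2$.
\end{thrm}
\begin{proof}
Write $B(i)=\binom{i+2}{2}$ for the number of coefficients of an operator of
order $i$. Let $J_i$ be the space of elements of $J$ of order at most $i$, and
$\delta_i=\dim_KJ_i$. Left multiples of $T_1$ show that
\begin{equation}\label{eq:growth}
 \delta_w\ge B(w-d),\qquad \delta_w-\delta_{w-1}\ge w-d+1>B(2d).
\end{equation}
Let $L_\beta=\sum\beta_\nu E_\nu$, where the $E_\nu$ form a basis of $J_w$ and
the $\beta_\nu$ are differential indeterminates. This operator has order $w$,
and $\dtr K\langle L_\beta\rangle/K=\delta_w$.

We first prove the property for $L_\beta$. Let $L_\beta=L_1\circ L_2$ over
$\Omega\supset K\langle\beta\rangle$, with orders $i,j\ge1$, $i+j=w$. Suppose
that some generator $T$ of $J$ is not in $\Omega[D]L_2$. Counting coefficients,
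\[
 B(w-d)\le\delta_w\le B(i)+B(j)=B(w)+1-ij .
\]
Hence $ij\le d(w+1)+1$. As $\max(i,j)\ge w/2$ and $w>2d+2$, we get
$\min(i,j)\le2d$.

\emph{Case $j\le2d$.} Choose $\partial=D_x+\lambda D_y$, $\lambda\in\QQ$, whose
symbol does not divide $\Sym L_2$. Let $T_0\ne0$ have the least order in the
class $T+\Omega[D]L_2$. Then $\Sym L_2$ does not divide $\Sym T_0$, so it does
not divide $\Sym(P\circ T_0)$ for any nonzero $P\in\Omega[\partial]$. Therefore
the elements $\partial^e\circ T\in J_w$, $0\le e\le w-d$, are linearly
independent over $\Omega$ modulo $\Omega[D]L_2$.

Thus the linear map $\Omega J_w\to\Omega[D]/\Omega[D]L_2$ has rank at least
$w-d+1$. It is defined over $K\langle L_2\rangle$, and $L_\beta$ lies in its
kernel. Consequently
\[
 \delta_w\le B(2d)+\delta_w-(w-d+1),
\]
which contradicts~\eqref{eq:growth}.

\emph{Case $i\le2d$.} Put $e=B(w-1)-\delta_{w-1}$. Choose monomials
$\theta_1,\dots,\theta_e$ in $D_x,D_y$, of order less than $w$, that are
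linearly independent modulo $J$. Apply (F1) to the direct sum of $e$ copies of
$\Omega[D]/\Omega J$. In an extension of $\Omega$ we obtain solutions
$z_1,\dots,z_e$ of $J$ with $\det(\theta_\mu z_\nu)\ne0$.

Let $\Omega_0$ be the subfield of elements that are differentially algebraic
over $K\langle L_1\rangle$. It contains the $z_\nu$. It also contains the
$L_2(z_\nu)$, since $L_1(L_2(z_\nu))=L_\beta(z_\nu)=0$. Regard $L_2$ as an
operator of order at most $w-1$. Its $B(w-1)$ coefficients then satisfy a linear
algebraic system of rank $e$ over $\Omega_0$. So
$\dtr\Omega_0\langle L_2\rangle/\Omega_0\le\delta_{w-1}$, and
\[
 \delta_w\le B(2d)+\delta_{w-1}.
\]
This again contradicts~\eqref{eq:growth}.

It remains to specialize $\beta$. Consider the statement that $L_\beta$ has
order $w$ and that, in each of its factorizations, $L_2$ is a right factor of
$T_1,\dots,T_t$. All orders are bounded, so this is a first-order formula in
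$\beta$ with parameters in $K$. By Theorem~\ref{thm:QE}, in differentially
closed fields it is equivalent to a quantifier-free formula, which can be
computed. The latter holds for differential indeterminates. Hence it holds
wherever a certain nonzero differential polynomial does not vanish. By (F2) it
holds for some tuple from $\QQ[x,y]$, which is found by enumeration.

The resulting $L$ has the required property over every differentially closed
extension of $K$. The property descends to any differential field
$\Omega\supset K$, because $Z\circ L_2=T_l$ is a linear algebraic system for the
coefficients of $Z$.
\end{proof}

\begin{thrm}[Every projective variety is a set of factorizations]\label{thm:univ}
For every projective variety $V$ over $k$ there is an operator
$L_V\in k(x,y)[D_x,D_y]$ such that, for every extension $k'$ of $k$, the
factorizations of $L_V$ over $k'(x,y)$ are in bijection with $V(k')$. The
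operator can be computed from the equations of $V$.
\end{thrm}
\begin{proof}
If $U=0$, take $L_V=D_x$. Otherwise apply Theorem~\ref{thm:bertini} to the ideal
$J$ of Sec.~\ref{sec:evol}. Each $R_c$ is a right factor of $L_V\in J$, and
$1\le\ord R_c\le d<w$. So it gives a factorization. Conversely, in any
factorization $L_2$ is a common right factor of $J$. By
Theorem~\ref{thm:compl}, $L_2=fR_c$ for exactly one $c\in V(k')$.
\end{proof}

\section{Rational Points. Solution of the Factorization Problem}\label{sec:sol}

The theorems on Hilbert's tenth problem over function fields are stated for
affine equations. We need projective ones, and homogenization may add unwanted
points at infinity. The next two lemmas remove this difficulty.

The first follows the method of Denef~\cite{Denef}. For $k=\QQ$ its statement
is an observation of R.~M.~Robinson, see~\cite{Smorynski}. We use Pourchet's
theorem~\cite{Pourchet} that an element of $\QQ(s)$ which is nonnegative on
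$\RR$ is a sum of five squares in $\QQ(s)$.

\begin{lem}\label{lem:real}
Let $k=\QQ$ or $k=\QQ(s)$. From a polynomial $F\in k[z_1,\dots,z_N]$ one can
compute a projective variety $V$ over $k$ such that $V(k)\ne\emptyset$ if and
only if $F$ has a zero in $k^N$.
\end{lem}
\begin{proof}
Let $E_0$ be the elliptic curve $Y^2=X^3-2$. Its real points form a circle and
$(3,5)$ has infinite order, so $E_0(\QQ)$ is dense in $E_0(\RR)$. Also
$E_0(\QQ(s))=E_0(\QQ)$. Consider the morphism
$C=C_1/C_0=(X^2-2)^{-2}$ from $E_0$ to $\PP^1$. Its values on $E_0(k)$ are
finite rational numbers, and they are unbounded above.

Let $z=p_1/p_0$ be the coordinate on another copy of $\PP^1$, and write
$\sigma=w_1^2+\dots+w_5^2$. For $k=\QQ$ define
$Z\subset\PP^1\times E_0\times\PP^5$ by
\[
 C_0\sigma=C_1w_0^2,\qquad p_1w_0=p_0w_1 .
\]
At a rational point $C_0\ne0$, hence $w_0\ne0$ and $z\ne\infty$. By the four
squares theorem every $z\in\QQ$ occurs. Take for $V$ the subvariety of $Z^N$
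defined by $F$, homogenized in each variable separately.

For $k=\QQ(s)$ and $c\in\{0,1\}$ define $Z_c\subset\PP^1\times E_0\times\PP^5$ by
\[
 C_0(p_0^2+p_1^2)\,\sigma
 =w_0^2\bigl(C_1(s-c)^2(p_0^2+p_1^2)-C_0p_1^2\bigr).
\]
At a $k$-point $C_0\ne0$ and $p_0^2+p_1^2\ne0$, hence $w_0\ne0$. By Pourchet's
theorem, $z\in\PP^1(k)$ lies in the image of $Z_c(k)$ exactly when
\[
 \frac{p_1^2}{p_0^2+p_1^2}\le C\,(s-c)^2\quad\text{on }\RR
\]
for some value $C$ taken on $E_0(\QQ)$. This happens if and only if
$z\ne\infty$ and $z$ vanishes at $s=c$.

Every $z\in k$ is a sum $z'+z''$ with $z'(0)=0$ and $z''(1)=0$. To see this,
multiply $z$ by a polynomial identity $1=as^e+b(s-1)^e$ with $e$ large. Take for
$V$ the subvariety of $(Z_0\times Z_1)^N$ defined by
$F(z_1'+z_1'',\dots,z_N'+z_N'')$, homogenized in each variable separately.
\end{proof}

The second lemma is a projective version of the argument of Kim and
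Roush~\cite{KR}, see also~\cite{Eis}.

\begin{lem}\label{lem:complex}
From a polynomial $F$ with integer coefficients one can compute a projective
variety $V$ over $\QQ(s_1,s_2)$ with the following property. For every
algebraically closed field $k_0$ of characteristic zero, $V$ has a point over
$k_0(s_1,s_2)$ if and only if $F$ has an integer zero.
\end{lem}
\begin{proof}
Put $k=k_0(s_1,s_2)$ and $f(X)=X^3+X+1$. The curve $E\colon Y^2=f(X)$ has
$j$-invariant $6912/31\notin\ZZ$, so its endomorphism ring is $\ZZ$. The field
$\Lambda=k(t_1,t_2)$, $t_i^2=f(s_i)$, is the function field of $E\times E$ over
$k_0$. Hence
\[
 E(\Lambda)=E(k_0)\oplus\ZZ P_1\oplus\ZZ P_2,\qquad P_i=(s_i,t_i).
\]
Let $E_i$ be the twist $f(s_i)Y^2=f(X)$. The map $(X,Y)\mapsto(X,t_iY)$
identifies $E_i(k)$ with the points that change sign under $t_i\mapsto-t_i$ and
are fixed by the other sign change. These points form $E[2]\oplus\ZZ P_i$. We
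say that $A\in E_i(k)$ \emph{represents} the integer $a$ if $2A=2aP_i$. Each
point represents exactly one integer, and each integer is represented.

For integers $a,b,c,d$ let $p=p_1/p_0$ and $q=q_1/q_0$ be the $X$-coordinates,
in $\PP^1(\Lambda)$, of $2aP_1+2bP_2$ and $2cP_1+2dP_2$. We claim that
\begin{equation}\label{eq:conic}
 p_1q_0\,\xi^2+p_0q_1\,\eta^2=p_0q_0\,\zeta^2
\end{equation}
has a solution in $\PP^2(\Lambda)$ if and only if $ad=bc$.

If $(a,b)$ or $(c,d)$ is zero, then $p_0q_0=0$ and $(0:0:1)$ is a solution. If
the two pairs are nonzero and proportional, then $p$ and $q$ lie in a subfield
of transcendence degree one over $k_0$. A solution then exists by Tsen's
theorem. If $ad\ne bc$, the two points define an isogeny of $E\times E$, which
is \'etale and surjective. So $p,q$ are local coordinates at a preimage of
$((0,1),(0,1))$, and $\Lambda$ embeds in $k_0((p))((q))$. The leading exponents
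of nonzero terms $p\xi^2$, $q\eta^2$, $\zeta^2$ are congruent modulo $2$ to
$(1,0)$, $(0,1)$, $(0,0)$. These terms cannot cancel, which proves the claim.

Let $\Pi$ be the Weil restriction of $\PP^2$ from $\Lambda$ to $k$. It is a
projective variety, a form of $(\PP^2)^4$, and $\Pi(k)=\PP^2(\Lambda)$.
Equation~\eqref{eq:conic} defines a fixed closed subvariety of
$(E_1\times E_2)^2\times\Pi$. Its $k$-points project onto the quadruples that
represent integers with $ad=bc$. All these varieties are defined over
$\QQ(s_1,s_2)$, independently of $k_0$.

By adding unknowns, rewrite $F=0$ as a system of equations of the forms $z_i=1$,
$z_i+z_j=z_l$ and $z_iz_j=z_l$. For each unknown take a point of $E_1$
representing $z_i$ and a point of $E_2$ representing an auxiliary integer
$z_i'$. The linear equations are closed conditions given by the group law of
$E_1$. We impose $z_i'=z_i$ by requiring that $(z_i,z_i')$ and $(1,1)$ be
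proportional. We impose $z_iz_j=z_l$ by requiring that $(z_i,1)$ and
$(z_l,z_j')$ be proportional. Each such requirement uses one copy of $\Pi$. The
result is a closed subvariety $V$ of a product of copies of $E_1$, $E_2$ and
$\Pi$, and it has the stated property.
\end{proof}

\begin{thrm}\label{thm:main}
Fix $k_0$ and $n$ in one of the following ways:
\begin{enumerate}
\item $k_0=\QQ$ and $n\ge3$;
\item $k_0$ is algebraically closed of characteristic zero and $n\ge4$.
\end{enumerate}
No algorithm decides whether a given LPDO with coefficients in
$\ZZ[x_1,\dots,x_n]$ is reducible over $k_0(x_1,\dots,x_n)$.

For $k_0=\QQ$ and $n=2$, such an algorithm would decide whether a polynomial
equation has a solution in rational numbers.
\end{thrm}
\begin{proof}
Name the variables $x,y,s_1,\dots,s_{n-2}$, and put
$k'=k_0(s_1,\dots,s_{n-2})$. Let $V$ be a projective variety over
$\QQ(s_1,\dots,s_{n-2})$. Compute $L_V$ and clear its denominators on the left.
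The total degree in the derivations $D_{s_i}$ is additive under composition, and
it is zero for $L_V$. So every factor of $L_V$ lies in $k'(x,y)[D_x,D_y]$. By
Theorem~\ref{thm:univ}, $L_V$ is reducible if and only if $V(k')\ne\emptyset$.

The existence of a rational point is unchanged by a purely transcendental
extension of an infinite field, since the new variables can be specialized. In
case~(1), by Lemma~\ref{lem:real}, an algorithm would therefore decide
solvability in $\QQ(s)$ of polynomial equations over $\ZZ[s]$.
Denef~\cite{Denef} proved that no algorithm does this. In case~(2), by
Lemma~\ref{lem:complex}, it would decide solvability of polynomial equations in
integers. This is impossible by the theorem of Davis, Putnam, Robinson and
Matiyasevich~\cite{Mat}. The last assertion follows from Lemma~\ref{lem:real}
with $k=\QQ$.
\end{proof}

One often asks for a factor of a given order. This question is easier to make
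hard, because factors of other orders may be left in place, and ordinary
operators with parameters suffice. The construction below adapts the realization
of projective varieties as varieties of subrepresentations of a
quiver~\cite{Reineke}. That conics occur in the factorization of ordinary
operators is known from~\cite{HP}.

\begin{thrm}\label{thm:three}
The existence of a right factor of order three over $k_0(x_1,\dots,x_n)$ is
undecidable for $k_0=\QQ$, $n\ge2$, and for $k_0$ algebraically closed of
characteristic zero, $n\ge3$.
\end{thrm}
\begin{proof}
Let $V$ and $U$ be as in Sec.~\ref{sec:evol}. Let $\mathcal A$ be the quotient of
$k'(x)[D_x]$ by the left ideal of the Airy operator $D_x^2-x$. It has dimension
two and is absolutely simple~\cite{PS}. Taking adjoints identifies
$\mathcal A/D_x\mathcal A$ with $k'(x)/\{f''-xf\}$. Let $e_l\in\mathcal A$ be the
class of $1/(x-l)$, $1\le l\le m$. A finite pole of $f''-xf$ has order at least
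three, so the $e_l$ are linearly independent over $k'$ modulo $D_x\mathcal A$.

Extend the action of $D_x$ from $\mathcal A^m$ to
$G=\mathcal A^m\oplus(k'(x)\otimes U)$ by
\[
 D_x\cdot g=\Bigl(\sum_lg_{l1}e_l,\dots,\sum_lg_{lm}e_l\Bigr)\in\mathcal A^m,
 \qquad g\in U.
\]
Let $G_0\subset G$ be a submodule of dimension three. Then
$G_0\cap\mathcal A^m=\mathcal A\otimes\Psi$ for a subspace $\Psi\subset(k')^m$ of
dimension at most one. The image of $G_0$ in the trivial module $k'(x)\otimes U$
is not zero, so it contains a nonzero $g\in k'\otimes U$. Choose
$a\in\mathcal A^m$ with $g+a\in G_0$. Then
$D_x\cdot(g+a)\in\mathcal A\otimes\Psi$. By the independence of the $e_l$, all
rows of $g$ lie in $\Psi$, so $g$ has rank one. Conversely, if
$g\in k'\otimes U$ has rank one and row space $\Psi$, then $g$ and
$\mathcal A\otimes\Psi$ span a submodule of dimension three.

Compute a cyclic vector of $G$ over $k(x)$, and let $L$ be its minimal operator.
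Submodules of dimension three correspond to left factors of $L$ of order three.
By~\eqref{eq:rankone}, the adjoint of $L$ has a right factor of order three over
$k'(x)$ if and only if $V(k')\ne\emptyset$. We conclude as in
Theorem~\ref{thm:main}, now with $n-1$ parameters.
\end{proof}

\section{Conclusions}

Beke's algorithm has no analogue for general LPDOs with rational coefficients.
In particular, the algorithm of Grigoriev and Schwarz cannot be extended to all
symbols in all dimensions. For $n\ge4$ there is also no computable bound on the
degrees of the coefficients in a simplest factorization over
$\overline{\QQ}(x_1,\dots,x_n)$, since a bound would reduce the problem to a
finite algebraic system.

Theorem~\ref{thm:univ} carries other arithmetic phenomena over to operators as
well. For example, Selmer's curve $3c_1^3+4c_2^3+5c_3^3=0$ gives an operator
that is reducible over $\RR(x,y)$ and over every $\QQ_p(x,y)$, but irreducible
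over $\QQ(x,y)$.

We have not settled the decidability of reducibility over $\QQ(x,y)$,
$\overline{\QQ}(x,y,z)$ or $\overline{\QQ}(x,y)$. In the first two cases an
algorithm would decide the existence of rational points on projective varieties
over $\QQ$ and over $\overline{\QQ}(z)$, respectively. In the third case our
construction gives no obstruction.

\begin{thebibliography}{99}

\bibitem{AP} S.~A.~Abramov and M.~Petkov\v{s}ek, \emph{On polynomial solutions
of linear partial differential and ($q$-)difference equations}, CASC 2012,
Lecture Notes in Comput. Sci. 7442, 1--11.

\bibitem{Beke} E.~Beke, \emph{Die Irreducibilit\"at der homogenen linearen
Differentialgleichungen}, Math. Ann. 45 (1894), 278--294.

\bibitem{Denef} J.~Denef, \emph{The Diophantine problem for polynomial rings and
fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978), 391--399.

\bibitem{Dickey} L.~A.~Dickey, \emph{Soliton Equations and Hamiltonian Systems},
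2nd ed., World Scientific, 2003.

\bibitem{Eis} K.~Eisentr\"ager, \emph{Hilbert's tenth problem for function
fields of varieties over $\CC$}, Int. Math. Res. Not. 2004, no.~59, 3191--3205.

\bibitem{GHL} M.~Giesbrecht, A.~Heinle and V.~Levandovskyy, \emph{Factoring
linear partial differential operators in $n$ variables}, J. Symbolic Comput. 75
(2016), 127--148.

\bibitem{GS04} D.~Grigoriev and F.~Schwarz, \emph{Factoring and solving linear
partial differential equations}, Computing 73 (2004), 179--197.

\bibitem{GS08} D.~Grigoriev and F.~Schwarz, \emph{Non-holonomic ideals in the
plane and absolute factoring}, arXiv:0811.1368.

\bibitem{HP} M.~van Hoeij and M.~van der Put, \emph{Descent for differential
modules and skew fields}, J. Algebra 296 (2006), 18--55.

\bibitem{KR} K.~H.~Kim and F.~W.~Roush, \emph{Diophantine undecidability of
$\CC(t_1,t_2)$}, J. Algebra 150 (1992), 35--44.

\bibitem{Kolchin} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic
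Groups}, Academic Press, 1973.

\bibitem{LST} Z.~Li, F.~Schwarz and S.~P.~Tsarev, \emph{Factoring systems of
linear PDEs with finite-dimensional solution spaces}, J. Symbolic Comput. 36
(2003), 443--471.

\bibitem{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press,
1993.

\bibitem{MS} V.~B.~Matveev and M.~A.~Salle, \emph{Darboux Transformations and
Solitons}, Springer, 1991.

\bibitem{McGrail} T.~McGrail, \emph{The model theory of differential fields with
finitely many commuting derivations}, J. Symbolic Logic 65 (2000), 885--913.

\bibitem{Paramonov} S.~V.~Paramonov, \emph{On rational solutions of linear
partial differential or difference equations}, Program. Comput. Softw. 39
(2013), 57--60.

\bibitem{Pourchet} Y.~Pourchet, \emph{Sur la repr\'esentation en somme de
carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres
alg\'ebriques}, Acta Arith. 19 (1971), 89--104.

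\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear
Differential Equations}, Springer, 2003.

\bibitem{Reineke} M.~Reineke, \emph{Every projective variety is a quiver
Grassmannian}, Algebr. Represent. Theory 16 (2013), 1313--1314.

\bibitem{Schwarz} F.~Schwarz, \emph{Loewy Decomposition of Linear Differential
Equations}, Springer, 2012.

\bibitem{Seidenberg} A.~Seidenberg, \emph{An elimination theory for differential
algebra}, Univ. California Publ. Math. (N.S.) 3 (1956), 31--65.

\bibitem{Sh} E.~Shemyakova, \emph{Proof of the completeness of Darboux Wronskian
formulae for order two}, Canad. J. Math. 65 (2013), 655--674.

\bibitem{Smorynski} C.~Smory\'nski, \emph{Logical Number Theory I}, Springer,
1991.

\bibitem{Stafford} J.~T.~Stafford, \emph{Module structure of Weyl algebras},
J. London Math. Soc. (2) 18 (1978), 429--442.

\bibitem{Tsarev} S.~P.~Tsarev, \emph{Factorization in categories of systems of
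linear partial differential equations}, arXiv:0801.1341.

\end{thebibliography}

\end{document}
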